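# Short proofs of the streaming bounds for maximum-weight k-matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huang, Kanj, Li and Xia showed that a maximum-weight matching with exactly $k$ edges can be found in one pass over a graph stream. With insertions only, they use $O(k^2)$ space and $O(1)$ update time. With insertions and deletions, they use $Wk^2\,\mathrm{polylog}\,n$ space and $\mathrm{polylog}\,n$ update time, where $W$ is the number of distinct weights. We prove each theorem in about a page, with slightly better bounds. The only probabilistic tools are pairwise hashing and the union bound.

## 1. Introduction

A *$k$-matching* is a set of $k$ vertex-disjoint edges. We call it *optimal* if it has maximum weight among all $k$-matchings of the graph.

### Known results

Fafianie and Kratsch [6] solved the unweighted insert-only problem deterministically, with $O(k^2)$ space and $O(\log k)$ update time. Chitnis et al. [4] solved the dynamic problem with $Wk^2\,\mathrm{polylog}\,n$ space and polylogarithmic update time, under the promise that the graph has no matching with more than $k$ edges. They also proved an $\Omega(k^2)$ space lower bound.

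The best results I know of without a promise are the two main theorems of Chen, Huang, Kanj, Li and Xia [1] (see also the earlier version [2]).

- **Insert-only** [1, Theorem 3.5]. For fixed $\varepsilon>0$: space $O(k^2)$, update time $O(1)$, and failure probability at most $\varepsilon$.
- **Dynamic** [1, Theorem 4.4]. Space $Wk^2\,\mathrm{polylog}\,n$, update time $\mathrm{polylog}\,n$, and failure probability at most $11/(20k^3\ln 2k)$.

I know of no other proofs of these theorems.

### What we prove

Say that a one-pass algorithm has *error* $\varepsilon$ if both of the following hold. When the graph has a $k$-matching, the algorithm returns an optimal one with probability at least $1-\varepsilon$. When the graph has none, it always says so.

**Theorem 1.** *For insert-only streams and any $0<\varepsilon<1$, there is an algorithm with error $\varepsilon$ that uses $O(k^2)$ words and has worst-case update time $O(\tau)$, where $\tau=1+\log(1/\varepsilon)/\log(2k)$.*

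**Theorem 2.** *For dynamic streams and any $0<\delta\le 1/2$, there is an algorithm with error $\delta$ that uses $O(Wk^2\log n\,\log(k/\delta))$ words and has worst-case update time $O(\log n\,\log(k/\delta))$. Here $W$ is the number of distinct weights in the stream, and it need not be known in advance.*

All hidden constants are absolute. Fixing $\varepsilon$ gives the first theorem of [1], and the update time remains $O(1)$ even for $\varepsilon=1/\mathrm{poly}(k)$. Taking $\delta=1/(2k^4)$ gives the second theorem of [1], because $\ln 2k\le k$.

### What is new

The contribution is the two correctness proofs. The algorithms are assembled from known parts.

For Theorem 1 we rearrange the algorithm of [1], whose pruning rules were inspired by [3]. The proof in [1] shows that pruning preserves the optimum value, and then argues that pruning in batches equals pruning all at once. We replace both steps by one count, which shows that one fixed optimal matching never loses an edge.

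For Theorem 2 we use a stripped-down version of the sketch of [4] and show that it needs no promise. The proof moves an optimal matching into the sample, one repetition at a time. This removes the hashing scheme that [1] built to avoid the promise. Random vertex sampling combined with single-element exchanges also appears in the kernels of Huang, Kakimura, Kobayashi and Terao [8].

## 2. Conventions and one inequality

**Model.** We use the model of [1]. The vertex set is $V=\{0,\dots,n-1\}$, and $1\le k\le n/2$. The graph starts empty and is always simple. Each insertion or deletion names an edge $e$ and its weight $w(e)$. The stream does not depend on the algorithm's random choices. A word holds $O(\log n)$ bits or one weight, and word operations take constant time. Hash functions are chosen before the stream starts.

We write each edge as $uv$ with $u<v$, and put $\mathrm{id}(uv)=un+v<n^2$.

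**Queries.** Let $G$ be the graph at query time. Each algorithm produces a subgraph $H\subseteq G$ and returns an optimal $k$-matching of $H$, or "none" if $H$ has no $k$-matching. As in [1], the theorems do not bound query time. Exhaustive search needs only $O(k)$ extra words; for polynomial time one can use a weighted matching algorithm, as [1] does.

If $G$ has no $k$-matching, the answer is always correct. So we assume that $G$ has one, and we must show that $H$ is likely to contain an optimal $k$-matching of $G$.

**Textbook tools** [5]. We use radix sort, worst-case linear-time selection, balanced search trees, and two facts about hashing.

- For every $b$ there is a random *colouring* $c:V\to\{0,\dots,b-1\}$, stored in $O(1)$ words and evaluated in $O(1)$ time, such that $\Pr[c(x)=c(y)]\le 1/b$ for $x\ne y$. This is Carter–Wegman universal hashing. For $b\ge n$, take the identity.
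- If $p$ is prime and $\alpha,\beta$ are independent and uniform in $\mathbb Z_p$, then the values $\alpha x+\beta$, for $x\in\mathbb Z_p$, are uniform and pairwise independent.

**Clean edges.** A colouring places the edge $uv$ in the *cell* of a $b\times b$ grid with *row* $c(u)$ and *column* $c(v)$. The grid itself is never stored.

Call an edge $e$ of a $k$-matching $M$ *clean* if neither endpoint of $e$ has the same colour as a vertex of $M-e$. There are $2(2k-2)$ pairs of vertices that could violate this. So for fixed $M$ and $e\in M$,

$$\Pr[e\text{ is not clean}]\le 4k/b. \tag{1}$$

## 3. Insert-only streams: proof of Theorem 1

Compare edges by weight, breaking ties in favour of the larger id. "Heavier" refers to this total order. Choose one colouring with $b=\lceil 4k^2/\varepsilon\rceil$ colours.

To *prune* a set of edges, apply the following steps in order.

1. Keep only the heaviest edge in each cell.
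2. Keep only the $2k$ heaviest edges in each row.
3. Keep only the $2k$ heaviest edges in each column.
4. Keep only the $8k^2$ heaviest edges overall.

**Algorithm.** Maintain two lists $K$ and $B$, initially empty. Append each arriving edge to $B$. Whenever $B$ reaches $8k^2$ edges, move them all into $K$ and prune $K$. At query time, let $H=K\cup B$.

**Cost.** Always $|K|\le 16k^2$. Each pruning step groups the edges by a key smaller than $b^2$ and runs linear-time selection in each group. Radix sort in base $2k$ does the grouping in $O(\tau)$ passes. Thus pruning takes $O(\tau k^2)$ time and $O(k^2)$ space in the worst case.

As in [1], spread this work over the next $8k^2$ arrivals, at $O(\tau)$ steps per arrival. Work on a copy of $K$, and replace $K$ when the job ends. The job is then finished by the time $B$ must be moved again, and the move itself is a constant-time list concatenation.

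**Correctness.** Among the optimal $k$-matchings of $G$, fix one, $M$, with the largest sum of ids. It does not depend on the colouring. By (1), all $k$ of its edges are clean with probability at least $1-\varepsilon$. In that case the following lemma gives $M\subseteq H$, which proves Theorem 1.

**Lemma 3.** *Pruning a subset of $E(G)$ never discards a clean edge of $M$.*

*Proof.* Let $e\in M$ be clean, and let $C$ be the set of colours of the vertices of $M-e$. Then $|C|<2k$. *Mark* the rows and columns whose index is in $C$. Since $e$ is clean, its row and its column are unmarked.

Every edge $f$ of $G$ heavier than $e$ touches a vertex of $M-e$. Otherwise $M-e+f$ would be a $k$-matching with larger weight, or with equal weight and a larger sum of ids. Hence *every edge heavier than $e$ lies in a marked row or a marked column*. Now follow the four steps.

1. The cell of $e$ contains no heavier edge.
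2. The heavier edges in the row of $e$ lie in marked columns, at most one in each by step 1. So there are fewer than $2k$ of them.
3. Symmetrically, the column of $e$ contains fewer than $2k$ heavier edges.
4. Fewer than $4k$ rows and columns are marked, and each now holds at most $2k$ edges. So fewer than $8k^2$ remaining edges are heavier than $e$.

Thus $e$ survives every step. ∎

## 4. Dynamic streams: proof of Theorem 2

Fix a prime $p$ with $n^2\le p\le 2n^2$.

**One sketch.** Choose a colouring $c$ with $b=12k$ colours. Independently, choose $\alpha,\beta$ uniformly from $\mathbb Z_p$, and define

$$g(e)=1+\big((\alpha\cdot\mathrm{id}(e)+\beta)\bmod p\big),\qquad \mathrm{level}(e)=\lfloor\log_2 g(e)\rfloor .$$

Assign each edge $e=uv$ to the *bucket*

$$\big(c(u),\ c(v),\ w(e),\ \mathrm{level}(e)\big).$$

For each nonempty bucket, store just two numbers: the number of edges currently in it, and the sum of their ids. If the count is 1, the sum identifies the edge and the bucket's name gives its weight. We then say that the sketch *reveals* this edge.

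**Algorithm.** Maintain $R=\lceil 8\ln(k/\delta)\rceil$ independent sketches. At query time, let $H$ be the set of all revealed edges.

**Cost.** A sketch has $O(Wk^2\log n)$ nonempty buckets, each taking $O(1)$ words. Keep them in a balanced search tree, removing a bucket when its count drops to 0. The tree has at most one node per current edge, so an operation takes $O(\log n)$ time. An insertion or deletion changes one bucket in each sketch. Multiplying by $R$ gives the stated bounds.

**Correctness.** We first recall the standard isolation calculation, which goes back to Valiant and Vazirani [9] and underlies count-and-sum sampling in dynamic streams [7].

**Lemma 4.** *For any fixed nonempty set $S$ of edges, with probability at least $3/16$ some level contains exactly one edge of $S$.*

*Proof.* Let $s=|S|$. Since $s\le p/2$, there is an integer $\ell\ge0$ such that $q=2^\ell/p$ satisfies $1/4<sq\le 1/2$. Then $2^{\ell+1}\le p$, so each edge has level $\ell$ with probability exactly $q$. By pairwise independence and the union bound, a given edge of $S$ is the only one of $S$ at level $\ell$ with probability at least $q-sq^2$. These $s$ events are disjoint, so their union has probability at least $sq(1-sq)\ge 3/16$. ∎

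Now fix any optimal $k$-matching $M=(e_1,\dots,e_k)$ of $G$. For the analysis only, we modify $M$ in $R$ rounds. Round $r$ uses sketch $r$ and does the following simultaneously for all positions $i$.

> Let $S_i$ be the set of edges of $G$ with the same cell and the same weight as $e_i$. If $e_i$ is clean in the current $M$ and the sketch reveals an edge of $S_i$, replace $e_i$ by the revealed edge of $S_i$ with the least id. (This may be $e_i$ itself.) We say that position $i$ *succeeds* in this round.

*$M$ remains an optimal $k$-matching.* Within a round, every position keeps its weight and its colours. The colours of a successful position occur at no other position, so its new edge is disjoint from all the other edges, new or old. The unchanged edges are still disjoint from one another.

*Each position succeeds with probability at least $1/8$ in each round, whatever happened earlier.* Condition on sketches $1,\dots,r-1$. This fixes $M$ at the start of round $r$, and sketch $r$ is independent of them. By (1), $e_i$ is clean with probability at least $2/3$. Now condition also on the colouring of sketch $r$. Then $S_i$ is a fixed set, and it is nonempty because it contains $e_i$. The buckets with this cell and weight partition $S_i$ by level. By Lemma 4, an edge of $S_i$ is therefore revealed with probability at least $3/16$. The product of the two bounds is $1/8$.

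It follows that the probability that some position never succeeds is at most

$$k(7/8)^R\le ke^{-R/8}\le\delta .$$

Once a position succeeds, it holds an edge of $H$ from then on, because later replacements are also revealed edges. So with probability at least $1-\delta$, the final $M$ is an optimal $k$-matching contained in $H$. This proves Theorem 2. ∎

**Approximation.** The approximation result [1, Theorem 4.5] follows by the rounding used in [4]. Suppose the weights are positive, with ratio at most $\rho$ between the largest and the smallest, and let $0<\eta<1$. Round each weight down to a power of $1+\eta$. This leaves $W=O(1+\eta^{-1}\log\rho)$ distinct weights and changes the weight of every matching by a factor of at most $1+\eta$.

## 5. Comparison with the earlier proofs

Numbering refers to the arXiv version of [1].

| Task | Proof in [1] | Proof here |
|---|---|---|
| Pruning keeps an optimum | Two exchange arguments, one along an increasing chain of edges (Lemma 3.1) | One swap and a count (Lemma 3) |
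| Repeated pruning is safe | Induction comparing batched and one-shot pruning (Lemma 3.3) | No separate argument |
| Separating the matching's vertices in the dynamic case | Two-level many-to-many hashing, $\Theta(\log k)$-wise independence, and a limited-independence Chernoff bound (Theorems 4.1 and 4.2) | Inequality (1), used once per round |
| Recovering edges after deletions | Uniform $\ell_0$-samplers with small failure probability, cited as a black box | Two counters per bucket, and Lemma 4 |

The dynamic proof is shorter because it asks less of the hashing. The proof in [1] separates all $2k$ vertices of one fixed matching at once, which a single random colouring with $O(k)$ colours is unlikely to do. Letting the matching change between rounds means that each position needs to succeed only once. The space also drops, from $O(Wk^2\log^2 n\,\log^5 k)$ bits in the analysis of [1] to $O(Wk^2\log^2 n\,\log k)$ bits, for $k\ge2$ and weights of $O(\log n)$ bits.

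The insert-only proof also avoids an incorrect step. The proof of [1, Lemma 3.3] claims that if $e\in H_1\subseteq H_2$ and $e$ survives the reduction of $H_2$, then it survives the reduction of $H_1$. Take $k=2$ and sixteen vertices with distinct colours. That reduction then keeps the edges that are among the 4 heaviest at both endpoints, and of these it keeps the 16 heaviest.

- Let $H_1$ be a 4-regular graph on ten vertices, together with a lighter edge $e$ on two further vertices. All 21 edges pass the first rule, so the second rule discards $e$.
- Form $H_2$ by joining the last four vertices to all of the first ten by heavier edges, and to each other by still heavier edges. Only $6+4+1$ edges pass the first rule, $e$ among them, so $e$ survives.

The bounds announced in [1] are unaffected, as Theorem 1 shows. Lemma 3 needs no such monotonicity, because it follows only the edges of $M$.
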